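\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\br}{\mathbf R}
\newcommand{\bc}{\mathbf C}
\newcommand{\cC}{\mathcal C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\title[Highest weight structures and blocks of $G_1T$--modules]
{Highest weight structures and the classification\\ of blocks of $G_1T$--modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
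Let $G$ be a simple, simply connected algebraic group in characteristic $p$, with maximal torus $T$ and first Frobenius kernel $G_1$. We assume that $p$ does not divide the ratio of the squared root lengths. We prove that every highest weight structure on a non--semisimple block of $G_1T$--modules comes from a unique Borel subgroup containing $T$: its standard objects are the corresponding baby Verma modules. We then classify these blocks up to equivalence. A complete invariant is the Coxeter graph of the affine Weyl group, together with the set of walls on which the block lies.
\end{abstract}
\maketitle

\section*{Introduction}
Highest weight categories were introduced in \cite{CPS} to capture what the BGG category $\mathcal O$ has in common with the representations of a reductive group. The definition involves a partial order on the simple objects, and it is a basic problem to decide how far the resulting standard objects depend on this choice. Coulembier \cite{Co1} proved that they do not depend on it at all if there are finitely many simple objects and a duality fixing them. He used this to classify the blocks of $\mathcal O$ up to equivalence. The uniqueness persists for upper finite and for lower finite posets, see \cite{Co1}, \cite{Co2}.

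Uniqueness fails when the poset is infinite in both directions. Two familiar examples are category $\mathcal O$ for a Lie superalgebra and the category of $G_1T$--modules. In both, different Borel subalgebras give different standard objects in the same category. Hirota \cite{H2} has shown that, under suitable finiteness conditions, the tilting objects are still unique. He has also asked whether every highest weight structure on a block of super category $\mathcal O$ is induced by a Borel subalgebra (\cite[Conjecture 1.8]{H1}, \cite[Question 1.2]{H2}). For $G_1T$--modules the tilting objects are just the projective modules, so their uniqueness says nothing about the standard objects. To our knowledge, neither the possible highest weight structures nor the equivalences between blocks have been determined in this case.

The purpose of this paper is to solve both problems for $G_1T$; we do not treat superalgebras. We show that the highest weight structures on a non--semisimple block are in bijection with the positive systems of roots. We deduce that two blocks are equivalent only when this is explained by an isomorphism of groups, a twist by a character and the translation principle. For example, a non--semisimple block in type $B_n$ is never equivalent to one in type $C_n$ when $n\ge3$, although the principal blocks of $\mathcal O$ in these types are equivalent by \cite{So}. Singular blocks are included, and we do not assume that $p$ is large. The only cases left out are $p=2$ in types $B$, $C$, $F_4$ and $p=3$ in type $G_2$.

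The argument of \cite{Co1} starts from the maximal weights, and in our situation there are none. A second difficulty is that no explicit formula for the decomposition numbers is available in general. We proceed in three steps. BGG reciprocity gives an inequality which shows that the character of a standard object, divided by the Steinberg character, is a square integrable function of norm at most one on a compact torus. This forces it to be the character of a baby Verma module. Next, restriction to Levi subgroups of rank one shows that the order is monotone along certain lines in the direction of roots. Finally, the finiteness of intervals forces parallel lines to have the same orientation, and this produces the Borel subgroup.

\section{Preliminaries}

\subsection{}\label{notation}
Let $k$ be an algebraically closed field of characteristic $p>0$, and write $\bz_+$ for the nonnegative integers. Let $G$ be a simple, simply connected group over $k$ and $T$ a maximal torus. We denote by $X$ the character group of $T$, by $\Phi$ the root system and by $W$ the Weyl group. For $\alpha\in\Phi$ fix a root vector $e_\alpha$ in the Lie algebra of $G$. {\em We assume throughout that $p\ne2$ if $\Phi$ is of type $B_n$, $C_n$ $(n\ge2)$ or $F_4$, and that $p\neq3$ if $\Phi$ is of type $G_2$.} Thus $p$ does not divide $\pr\alpha\beta$ when $\beta\ne\pm\alpha$ are non--orthogonal roots.

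We do not fix a positive system. If $\Sigma\subset\Phi$ is one, then $\rho_\Sigma$ is half the sum of its elements. A gallery from $\Sigma$ to $-\Sigma$ is a sequence of positive systems
\begin{equation}\label{gallery}
\Sigma=\Sigma_0,\ \Sigma_1,\ \dots,\ \Sigma_N=-\Sigma,\qquad \Sigma_i=s_{\beta_i}\Sigma_{i-1},
\end{equation}
where $\beta_i\in\Sigma$ is a simple root of $\Sigma_{i-1}$. Any reduced expression of the longest element of $W$ gives one, and $\rho_{\Sigma_i}=\rho_{\Sigma_{i-1}}-\beta_i$.

\subsection{}\label{lines}
The affine Weyl group $W_p=W\ltimes p\bz\Phi$ acts on $X\otimes\br$ and is generated by the reflections
$$s_{\alpha,n}(x)=x+(np-\pr x\alpha)\alpha,\qquad \alpha\in\Phi,\ n\in\bz.$$
Facets are taken with respect to the hyperplanes $\pr x\alpha=np$. For $x\in X$ set
$$\Phi(x)=\{\alpha\in\Phi:\pr x\alpha\notin p\bz\}.$$
This set depends only on $x$ modulo $pX$, and it is empty precisely when $x\in pX$.

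For $\alpha\in\Phi(x)$, the {\em $\alpha$--line} through $x$ is the orbit of $x$ under the group generated by the $s_{\alpha,n}$, $n\in\bz$. We list its points as $x_i$, $i\in\bz$, so that
$$x_0=x,\qquad x_{i+1}-x_i\in\bz_{>0}\alpha,\qquad x_{i+2}=x_i+p\alpha.$$
The points $x_i$ and $x_{i+1}$ are interchanged by some $s_{\alpha,n}$, and we call them {\em neighbors}. No $\alpha$--line through $x$ is defined if $\alpha\notin\Phi(x)$.

{\em From now on $\Omega$ is a $W_p$--orbit in $X\setminus pX$.}

\begin{lem}
\begin{enumerate}
\item Let $x\in\Omega$ and $\alpha\in\Phi(x)$. The elements of $\Phi(x)$ which are not orthogonal to $\alpha$ generate $\bz\Phi$.
\item Every root lies in $\Phi(x)$ for some $x\in\Omega$.
\item Any two points of $\Omega$ are joined by a sequence of neighbors.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a positive system for which $\alpha$ is dominant. Any simple root is the end $\delta_r$ of a path $\delta_1,\dots,\delta_r$ in the Dynkin diagram with $\pr{\delta_1}\alpha>0$. The partial sums $\delta_1+\dots+\delta_i$ are roots which are not orthogonal to $\alpha$. Hence the roots not orthogonal to $\alpha$ generate $\bz\Phi$. If $\beta$ is such a root and $\beta\notin\Phi(x)$, then $\beta\ne\pm\alpha$ and
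$$\pr x{(s_\alpha\beta)}=\pr x\beta-\pr\alpha\beta\pr x\alpha\notin p\bz .$$
So one of $\beta$, $s_\alpha\beta$ is always in $\Phi(x)$. They differ by a multiple of $\alpha$, and (i) follows.

The union of the sets $\Phi(x)$, $x\in\Omega$, is non--empty and $W$--stable. The root $\beta$ above can be chosen of either length, and this gives (ii).

By (i), the set of points which can be joined to $x$ contains $x+p\bz\Phi$. It therefore contains every $s_{\alpha,n}x$, since this point is on the $\alpha$--line through $x$ if $\alpha\in\Phi(x)$ and is in $x+p\bz\alpha$ otherwise. As $x$ is arbitrary, we get (iii).
\end{proof}

\subsection{}\label{verma}
Let $\cC$ be the category of finite--dimensional $G_1T$--modules. The facts in this subsection can be found in \cite[II.9, II.11]{J}. The category $\cC$ has enough projectives, and it has an exact contravariant duality $\tau$ which fixes the simple modules. The Steinberg character
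$$\St=e^{(p-1)\rho_\Sigma}\prod_{\alpha\in\Sigma}\left(1+e^{-\alpha}+\dots+e^{-(p-1)\alpha}\right)\in\bz[X]$$
does not depend on $\Sigma$.

For $x\in X$, let $Z_\Sigma(x)$ be the baby Verma module of highest weight $x+(p-1)\rho_\Sigma$. It is the universal $G_1T$--module generated by a vector of this weight which is killed by all $e_\alpha$, $\alpha\in\Sigma$. With this labelling,
$$\ch Z_\Sigma(x)=e^x\St\quad\text{for all }\Sigma .$$
Every non--zero submodule of $Z_\Sigma(x)$ contains the lowest weight space. The module $Z_\Sigma(x)$ has a simple head $L_\Sigma(x)$, and each simple module arises from exactly one $x$. Moreover,
\begin{equation}\label{linkage}
[Z_\Sigma(y):L_\Sigma(x)]\ne0\implies y\in W_p\,x\ \text{ and }\ y-x\in\bz_+\Sigma .
\end{equation}
The projective cover $P(L)$ of a simple module $L$ has a filtration by the modules $Z_\Sigma(y)$, in which $Z_\Sigma(y)$ occurs $[Z_\Sigma(y):L]$ times.

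Let $\cC(\Omega)$ be the full subcategory of modules whose composition factors are of the form $L_\Sigma(x)$, $x\in\Omega$. It is independent of $\Sigma$. The categories $\cC(\Omega)$ are the non--semisimple blocks of $\cC$. The remaining simple modules $L_\Sigma(x)$, $x\in pX$, are projective.

\subsection{}\label{edges}
Let $\alpha$ be a simple root of $\Sigma$ and let $H\supset T$ be the Levi subgroup with roots $\pm\alpha$. Write $S(y)$ for the simple $H_1T$--module of highest weight $y+(p-1)\rho_\Sigma$. For $y\in X$ we have an exact functor from $\cC$ to $H_1T$--modules,
$$E_y(M)=\bigoplus_{j\in\bz}M_{y+(p-1)\rho_\Sigma+j\alpha}.$$

Suppose that $\ch M=e^y\St$. Then $E_y(M)$ has dimension $p$, with weights $y+(p-1)\rho_\Sigma-j\alpha$ for $0\le j<p$. We call it the {\em $(\Sigma,\alpha)$--edge} of $M$. The edge is {\em falling} if it is generated by its highest weight space, i.e., if $e_{-\alpha}^{p-1}$ is non--zero on it. It is {\em rising} if it is generated by its lowest weight space, i.e., if $e_\alpha^{p-1}$ is non--zero on it.

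The representation theory of $SL_2$ gives the following. If $\alpha\notin\Phi(y)$, the edge is simple, and so it is both falling and rising. If $\alpha\in\Phi(y)$, it has two composition factors. One is $S(y)$, which carries the highest weight. The other is $S(y_{-1})$, which carries the lowest weight; here $y_{-1}$ precedes $y$ on the $\alpha$--line. In this case the edge cannot be both falling and rising, since it would then be simple.

The first assertion below is \cite[Proposition 2.7]{D}, twisted by a character in $pX$; see also \cite[Section 5.2]{BNPS}. The second is the familiar structure of the projective modules in rank one.

\begin{prop}
For $y\in X$ there is an indecomposable projective object $Q$ of $\cC$, with weights in $y+(p-1)\rho_\Sigma-\bz_+\Sigma$, such that $E_y(Q)$ is the indecomposable projective $H_1T$--module of highest weight $y+(p-1)\rho_\Sigma$. If $\alpha\in\Phi(y)$, then the head and the socle of $E_y(Q)$ are isomorphic to $S(y_{-1})$, and
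$$\ch E_y(Q)=\ch E_y(Z_\Sigma(y))+\ch E_y(Z_\Sigma(y_{-1})).$$
\end{prop}

\section{The main results}

\subsection{}\label{hw}
Let $\Lambda$ be the set of isomorphism classes of simple objects of $\cC(\Omega)$. We use the following form of the usual definition (see \cite{CPS}, \cite{BS}).

\begin{defn}
A highest weight structure on $\cC(\Omega)$ consists of a partial order $\preceq$ on $\Lambda$ with finite intervals, and objects $\Delta(L)$, $L\in\Lambda$, called standard, such that:
\begin{enumerate}
\item $\Delta(L)$ has head $L$, and all composition factors of its radical are $\prec L$;
\item the kernel of $P(L)\to\Delta(L)$ has a finite filtration with quotients $\Delta(N)$, $N\succ L$.
\end{enumerate}
We identify two structures if they have the same standard objects.
\end{defn}

The order is not assumed to be compatible with twisting by characters or with any other functor. By Section \ref{verma}, each positive system $\Sigma$ gives a highest weight structure with standard objects $Z_\Sigma(x)$, $x\in\Omega$.

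\subsection{}\label{thmA}
Our first result says that there are no others.

\begin{thm}
Given a highest weight structure on $\cC(\Omega)$, there is a unique positive system $\Sigma$ such that the standard objects are the modules $Z_\Sigma(x)$, $x\in\Omega$. In particular, $\cC(\Omega)$ has exactly $|W|$ highest weight structures.
\end{thm}

\subsection{}\label{thmB}
Let $G'$ be a second group over $k$ satisfying the assumptions of Section \ref{notation}. We use primes for the objects attached to it.

\begin{thm}
The $k$--linear categories $\cC(\Omega)$ and $\cC'(\Omega')$ are equivalent iff there exist an isomorphism of root systems $\varphi:\Phi\to\Phi'$ and elements $a\in pX'$, $x\in\Omega$, $x'\in\Omega'$ such that $\varphi(x)+a$ and $x'$ lie in the same facet.
\end{thm}

The orbit $\Omega$ meets the closure of a fixed alcove in one point. Let $J$ be the set of walls containing this point, regarded as a set of vertices of the Coxeter graph of $W_p$. In these terms, the condition is that some isomorphism between the Coxeter graphs of $W_p$ and $W'_p$ takes $J$ to $J'$.

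\section{The characters of the standard objects}
In this section and the next two we fix an arbitrary highest weight structure on $\cC(\Omega)$. We first show that its standard objects have the same characters as the baby Verma modules.

\subsection{}\label{recip}
The following is well--known, and we recall the short proof.

\begin{lem}
Let $L,N\in\Lambda$. If $\Ext^1(\Delta(L),\Delta(N))\ne0$, then $L\prec N$. The object $\Delta(N)$ occurs $[\Delta(N):L]$ times in any $\Delta$--filtration of $P(L)$.
\end{lem}
\begin{proof}
If $\Ext^1(\Delta(L),M)\neq0$, then the kernel of $P(L)\to\Delta(L)$ has a non--zero map to $M$, and so $M$ has a composition factor $\succ L$. This proves the first statement. Setting $\nabla(N)=\tau\Delta(N)$, it also shows that
$$\Ext^1(\Delta(L),\nabla(N))\cong\Ext^1(\Delta(N),\nabla(L))$$
can be non--zero only if $L\prec N\prec L$. Hence this group vanishes. Comparing heads and socles gives $\dim\Hom(\Delta(L),\nabla(N))=\delta_{L,N}$. The multiplicity in question is therefore $\dim\Hom(P(L),\nabla(N))=[\Delta(N):L]$.
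\end{proof}

\subsection{}\label{ltwo}
We identify the space $\ell^2(X)$ of square summable series $\sum c_xe^x$ with the space of square integrable functions on the compact torus $\Hom(X,S^1)$.

\begin{lem}
If $f\in\ell^2(X)$ and $f\cdot\St\in\bz[X]$, then $f\in\bz[X]$.
\end{lem}
\begin{proof}
Up to a unit of $\bc[X]$, the element $\St$ is a product of factors $e^\varpi-\zeta$, where $\varpi\in X$ is primitive and $\zeta$ is a root of unity. Suppose that $g\in\ell^2(X)$ and that $F=(e^\varpi-\zeta)g$ lies in $\bc[X]$. Choose coordinates $z_1=e^\varpi,z_2,\dots,z_r$ on the torus. The function $|z_1-\zeta|^{-2}$ is not integrable near any point with $z_1=\zeta$, so $F$ vanishes at all such points. Hence $z_1-\zeta$ divides $F$, and $g\in\bc[X]$. Multiplication by an element of $\bc[X]$ preserves $\ell^2(X)$, so we may remove the factors one at a time and obtain $f\in\bc[X]$.

Now order the group $X$ totally. The leading coefficient of $\St$ is $1$. If $f$ had a non--integral coefficient, the highest one would give a non--integral coefficient of $f\cdot\St$.
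\end{proof}

\subsection{}\label{chars}
\begin{prop}
There is a bijection $\Lambda\to\Omega$, $N\mapsto x(N)$, such that $\ch\Delta(N)=e^{x(N)}\St$.
\end{prop}
\begin{proof}
Set $d_{x,L}=[Z_\Sigma(x):L]$; this does not depend on $\Sigma$. Using the two filtrations of $P(L)$ and Lemma \ref{recip}, we get
$$\sum_{N\in\Lambda}[\Delta(N):L]\,[\Delta(N):M]=[P(L):M]=\sum_{x\in\Omega}d_{x,L}\,d_{x,M},\qquad L,M\in\Lambda,$$
where both sums are finite. Fix $N$. It follows that for any finitely supported family $(a_L)$ of real numbers,
$$\Big(\sum_La_L[\Delta(N):L]\Big)^2\le\sum_{x\in\Omega}\Big(\sum_La_Ld_{x,L}\Big)^2.$$
Hence the assignment $(d_{x,L})_{x\in\Omega}\mapsto[\Delta(N):L]$ extends to a linear functional of norm at most one on a subspace of $\ell^2(\Omega)$. By the Riesz representation theorem there are real numbers $c_x$, $x\in\Omega$, with
$$\sum_xc_x^2\le1,\qquad[\Delta(N):L]=\sum_xc_xd_{x,L}\quad\text{for all }L.$$
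A given weight occurs in only finitely many $L$ and finitely many $Z_\Sigma(x)$. So we may multiply by $\ch L$ and sum over $L$, which gives
$$\ch\Delta(N)=\Big(\sum_xc_xe^x\Big)\St.$$
By Lemma \ref{ltwo} the $c_x$ are integers. Therefore exactly one of them is non--zero, and it equals $1$ since $\dim\Delta(N)>0$. This defines $x(N)$.

Let $n_x$ be the number of $N$ with $x(N)=x$, and choose $L$ with $d_{x,L}\ne0$. The coefficient of $e^x$ in $\ch P(L)/\St$ is $n_xd_{x,L}$ by the $\Delta$--filtration, and it is $d_{x,L}$ by the baby Verma filtration. Hence $n_x=1$.
\end{proof}

{\em From now on we use this bijection to regard $\preceq$ as an order on $\Omega$, and we write $\Delta(x)$ for the standard object with character $e^x\St$.}

\section{The order along lines}

\subsection{}\label{monotone}
Say that $\alpha\in\Phi(x)$ is {\em increasing at $x$} if the points of the $\alpha$--line through $x$ satisfy $x_i\prec x_{i+1}$ for all $i\in\bz$.

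\begin{prop}
Let $x\in\Omega$ and $\alpha\in\Phi(x)$. Exactly one of $\alpha$, $-\alpha$ is increasing at $x$. If $\Sigma$ is any positive system in which $\alpha$ is simple, then $\alpha$ is increasing at $x$ iff the $(\Sigma,\alpha)$--edge of $\Delta(x)$ is falling.
\end{prop}
\begin{proof}
Fix such a $\Sigma$, and let $y=x_i$ and $y'=x_{i-1}$. Take $Q$ as in Proposition \ref{edges}. It has $L_\Sigma(y)$ as a composition factor, so it lies in $\cC(\Omega)$ and has a $\Delta$--filtration. If $\Delta(z)$ occurs in this filtration then $z\in y-\bz_+\Sigma$. Hence $E_y(\Delta(z))$ is zero unless $z\in y-\bz_+\alpha$, in which case it is the edge of $\Delta(z)$. Comparing characters, we see that exactly two quotients of the filtration survive under $E_y$, namely one copy of $\Delta(y)$ and one of $\Delta(y')$.

Suppose that $y\not\prec y'$. Then $\preceq$ can be refined to a total order in which $y$ is larger than $y'$. By Lemma \ref{recip} the filtration can be rearranged so that larger labels are nearer the bottom. We obtain an exact sequence
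$$0\to E_y(\Delta(y))\to E_y(Q)\to E_y(\Delta(y'))\to0.$$
The first term has socle $S(y')$, and hence head $S(y)$. The last term has head $S(y')$. In both cases the head carries the highest weight, and so both edges are falling.

If $y'\not\prec y$, we obtain the same sequence with the outer terms interchanged. Now $E_y(\Delta(y'))$ has socle $S(y')$ and head $S(x_{i-2})$, while $E_y(\Delta(y))$ has head $S(y')$. Hence both edges are rising.

These edges cannot be both falling and rising, so $y$ and $y'$ are comparable. Thus either $x_{i-1}\prec x_i$ and the edges of $\Delta(x_{i-1})$ and $\Delta(x_i)$ are falling, or $x_i\prec x_{i-1}$ and they are rising. Consecutive pairs share an edge, so the same alternative holds for all $i$.
\end{proof}

\subsection{}\label{ladder}
To compare parallel lines we need an elementary remark.

\begin{lem}
Let $(u_i)_{i\in\bz}$ be a strictly increasing sequence and $(v_i)_{i\in\bz}$ a strictly decreasing sequence in a poset with finite intervals. Assume that $u_i$ and $v_i$ are comparable for all $i$. Then $v_i\prec u_i$ for $i\gg0$, and $u_i\prec v_i$ for $i\ll0$.
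\end{lem}
\begin{proof}
If $i>0$ and $u_i\preceq v_i$, then $u_0\prec u_i\prec v_0$. If $i<0$ and $v_i\preceq u_i$, then $v_0\prec v_i\prec u_0$. Each of these can happen for only finitely many $i$.
\end{proof}

\subsection{}\label{periodic}
\begin{prop}
If $\alpha$ is increasing at $x$, then it is increasing at every point of $x+p\bz\Phi$.
\end{prop}
\begin{proof}
The points of $x+p\bz\alpha$ are on the $\alpha$--line through $x$. By Lemma \ref{lines}(i), it is therefore enough to treat the points of $x+p\bz\beta$, where $\beta\in\Phi(x)$, $\beta\ne\pm\alpha$ and $\pr\beta\alpha\ne0$. Set
$$g(i,j)=x+ip\alpha+jp\beta,\qquad i,j\in\bz .$$
By Proposition \ref{monotone}, each row ($j$ fixed) is strictly monotone in $i$, and each column ($i$ fixed) is strictly monotone in $j$.

Assume for a contradiction that row $j$ is increasing and row $j'$ is decreasing. Replacing $\beta$ by $-\beta$ if necessary, we may suppose that $j>j'$. Lemma \ref{ladder}, applied to these two rows, shows that
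\begin{equation}\label{cols}
\text{column $i$ is increasing for $i\gg0$ and decreasing for $i\ll0$.}
\end{equation}
Now apply the lemma to one column with $i\gg0$ and one with $i\ll0$. We find that
\begin{equation}\label{rows}
\text{row $j$ is increasing for $j\gg0$ and decreasing for $j\ll0$.}
\end{equation}

We show that this is incompatible with monotonicity in a third direction. Let $\gamma=s_\alpha\beta=\beta+m\alpha$, so that $m\neq0$. Let $x_1$ be the point following $x$ on its $\alpha$--line. Since $x_1\in s_\alpha x+p\bz\alpha$, we have $\gamma\in\Phi(x_1)$. By Proposition \ref{monotone} the sequence
$$h(j)=x_1+jp\gamma,\qquad j\in\bz,$$
is strictly monotone. The point $h(j)$ lies on the $\alpha$--line containing row $j$, strictly between $g(jm,j)$ and $g(jm+1,j)$. Let $j\gg0$. If $m>0$, then \eqref{cols} and \eqref{rows} give
$$h(j)\prec g(jm+m,j)\prec g(jm+m,j+1)\prec h(j+1).$$
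If $m<0$, they give
$$h(j)\succ g(jm+m+1,j)\succ g(jm+m+1,j+1)\succ h(j+1).$$
For $j\ll0$ the rows and the column involved all have the opposite direction, and so in either case the three inequalities are reversed. Hence $h$ is not monotone, which is the desired contradiction.
\end{proof}

\section{The positive system and proof of Theorem \ref{thmA}}

\subsection{}\label{positive}
Let $\Sigma$ be the set of roots which are increasing at some point of $\Omega$.

\begin{prop}
The set $\Sigma$ is a positive system. A root $\alpha\in\Phi(x)$ is increasing at $x$ iff $\alpha\in\Sigma$.
\end{prop}
\begin{proof}
Draw an arrow $x\to y$ when $x$ and $y$ are neighbors and $x\prec y$. By Proposition \ref{periodic} this directed graph is invariant under $p\bz\Phi$. Its quotient by $p\bz\Phi$ is finite, and it is connected by Lemma \ref{lines}(iii). Every arrow of the quotient lies on a directed cycle, because $x_2=x_0+p\alpha$ on an $\alpha$--line. Hence any vertex of the quotient can be reached from any other by a directed path.

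Suppose that $n_1\alpha_1+\dots+n_r\alpha_r=0$, where $r\geq1$, $\alpha_i\in\Sigma$ and $n_i\in\bz_{>0}$. By the preceding paragraph there is a directed path in $\Omega$ passing in turn through points $z_1,\dots,z_r$ such that $\alpha_i$ is increasing at $z_i$. Let $t\ge1$. At the $i$--th of these points insert $2tn_i$ steps along the $\alpha_i$--line, and translate the rest of the path by $tn_ip\alpha_i$. The result is a directed path with the same end points as before. Its length tends to infinity with $t$, which contradicts the finiteness of intervals.

Thus $0$ is not in the convex hull of $\Sigma$, and so $\Sigma$ lies in an open half space. By Lemma \ref{lines}(ii) and Proposition \ref{monotone}, it contains one of $\pm\alpha$ for each $\alpha\in\Phi$. Both assertions follow.
\end{proof}

\subsection{}
We now prove that $\Delta(x)\cong Z_\Sigma(x)$ for all $x\in\Omega$. The weight $x+(p-1)\rho_\Sigma$ is the highest weight of $\Delta(x)$ with respect to $\Sigma$. So there is a map
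$$\psi:Z_\Sigma(x)\to\Delta(x)$$
whose image contains this weight space. Choose a gallery as in \eqref{gallery}. The $(\Sigma_{i-1},\beta_i)$--edge of $\Delta(x)$ is falling for every $i$. This is automatic if $\beta_i\notin\Phi(x)$, and otherwise it follows from Propositions \ref{monotone} and \ref{positive}, since $\beta_i\in\Sigma$. Hence
$$e_{-\beta_i}^{\,p-1}:\Delta(x)_{x+(p-1)\rho_{\Sigma_{i-1}}}\to\Delta(x)_{x+(p-1)\rho_{\Sigma_i}}$$
is an isomorphism of one--dimensional spaces. It follows that the image of $\psi$ contains the lowest weight space of $\Delta(x)$. So $\ker\psi$ does not contain the lowest weight space of $Z_\Sigma(x)$, and it must be zero. The two modules have the same dimension, and hence $\psi$ is an isomorphism.

For uniqueness, consider the structure attached to a positive system $\Sigma$, with $x\preceq y$ iff $y-x\in\bz_+\Sigma$. Its set of increasing roots is $\Sigma$. By Proposition \ref{monotone} this set can be read off from the standard objects. This completes the proof of Theorem \ref{thmA}.

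\section{Equivalences of blocks and proof of Theorem \ref{thmB}}
Theorem \ref{thmA} lets us recover the lines in $\Omega$ from the category $\cC(\Omega)$. We shall see that the lines determine the root system and the facet.

\subsection{}
The condition of Theorem \ref{thmB} is sufficient for standard reasons. An isomorphism of root systems is induced by an isomorphism of the pairs $(G,T)$ and $(G',T')$. Tensoring with a character $a\in pX$ is an equivalence from $\cC(\Omega)$ to $\cC(\Omega+a)$. Finally, if $x$ and $y$ lie in the same facet, then the translation functor from $\cC(W_p\,x)$ to $\cC(W_p\,y)$ is an equivalence (see \cite[II.7.9, II.9.22]{J} and \cite[Section 7]{AJS}). The rest of the section proves necessity.

\subsection{}\label{intrinsic}
Let $\le_\Sigma$ be the order on $\Omega$ generated by the relations $x\le_\Sigma y$ for $[Z_\Sigma(y):L_\Sigma(x)]\neq0$. By Section \ref{verma}, this order and the modules $Z_\Sigma(x)$ satisfy Definition \ref{hw}. The order is defined in terms of the standard objects alone.

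\begin{lem}
Two distinct points $x,y\in\Omega$ are comparable for all the orders $\le_\Sigma$ iff they lie on a common line. If this is an $\alpha$--line and $y-x\in\bz_{>0}\alpha$, then $x<_\Sigma y$ iff $\alpha\in\Sigma$.
\end{lem}
\begin{proof}
Points on a line are comparable by Proposition \ref{monotone}, and the direction is determined by \eqref{linkage}.

Conversely, suppose that $x$ and $y$ are always comparable. By \eqref{linkage} they compare in opposite ways for $\Sigma$ and $-\Sigma$. Moving along a gallery, we find a positive system $\Sigma$ with a simple root $\alpha$ such that $x<_\Sigma y$ and $y<_{s_\alpha\Sigma}x$. Then
$$y-x\in\bz_+\Sigma\cap(-\bz_+s_\alpha\Sigma)=\bz_+\alpha .$$
So in a chain of generating relations from $x$ to $y$, each step $z<_\Sigma z'$ has $z'-z\in\bz_{>0}\alpha$. The functor $E_{z'}$ is exact, and hence $S(z)$ is a composition factor of the edge of $Z_\Sigma(z')$. By Section \ref{edges} this forces $\alpha\in\Phi(z')$ and $z=z'_{-1}$. Thus $x$ and $y$ are on the same $\alpha$--line.
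\end{proof}

\subsection{}\label{gkm}
The next lemma is the lowest degree case of the description in \cite{GKM} of the equivariant cohomology of a flag variety. It has a short direct proof.

\begin{lem}
Let $U:W\to X\otimes\bq$ satisfy $U(s_\alpha w)-U(w)\in\bq\alpha$ for all $\alpha\in\Phi$ and $w\in W$. Then there exist $a,b\in X\otimes\bq$ with $U(w)=a+wb$ for all $w$.
\end{lem}
\begin{proof}
Choose simple roots $\alpha_i$ with reflections $s_i$, and define $c_i(w)\in\bq$ by
$$U(w)-U(ws_i)=c_i(w)\,w\alpha_i.$$
Clearly $c_i(ws_i)=c_i(w)$. For $j\ne i$, the vector $U(w)-U(ws_is_js_i)$ is a multiple of $ws_i\alpha_j$. Write it as a sum of three successive differences and apply $(ws_i)^{-1}$. We get
$$-c_i(w)\alpha_i+c_i(ws_is_j)\,s_j\alpha_i\in\bq\alpha_j,$$
and so $c_i(ws_is_j)=c_i(w)=c_i(ws_i)$. As $w$ is arbitrary, $c_i$ is constant. Define $b$ by $\pr b{\alpha_i}=c_i$. Then $U(w)-wb$ is unchanged when $w$ is replaced by $ws_i$, and hence it is constant.
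\end{proof}

\subsection{}
Let $F:\cC(\Omega)\to\cC'(\Omega')$ be an equivalence. By Theorem \ref{thmA} there are bijections $\Sigma\mapsto\Sigma'$ of positive systems and $f:\Omega\to\Omega'$ such that
$$F(Z_\Sigma(x))\cong Z_{\Sigma'}(f(x)).$$
The map $f$ does not depend on $\Sigma$, because the class of $Z_\Sigma(x)$ in the Grothendieck group does not. It carries $\le_\Sigma$ to $\le_{\Sigma'}$.

A root is determined by the set of positive systems containing it. Lemmas \ref{intrinsic} and \ref{lines}(ii), applied to $F$ and its inverse, therefore give a bijection $\alpha\mapsto\alpha'$ from $\Phi$ to $\Phi'$, characterized by
$$\alpha\in\Sigma\iff\alpha'\in\Sigma'.$$
They also show that $f$ maps each $\alpha$--line onto an $\alpha'$--line, preserving the order in which the points are listed. In particular $f$ takes neighbors to neighbors, and
\begin{equation}\label{shift}
f(x+tp\alpha)=f(x)+tp\alpha',\qquad\alpha\in\Phi(x),\ t\in\bz .
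\end{equation}

Now let $\alpha\in\Phi$ and $x\in\Omega$ be arbitrary. Since $\Omega/p\bz\Phi$ is finite, Lemma \ref{lines} shows that $x$ is joined to a point $y$ with $\alpha\in\Phi(y)$ by a sequence of neighbors of bounded length. The translated sequence joins $x+tp\alpha$ to $y+tp\alpha$. It follows from \eqref{shift} that
$$f(x+tp\alpha)-f(x)-tp\alpha'$$
is bounded independently of $x$ and $t$. If $\sum n_i\alpha_i=0$ with $n_i\in\bz$, we deduce that $tp\sum n_i\alpha_i'$ is bounded in $t$, and so $\sum n_i\alpha_i'=0$. The same applies to the inverse of $F$. Hence $\alpha\mapsto\alpha'$ extends to a linear isomorphism taking $\Phi$ onto $\Phi'$, that is, to an isomorphism $\varphi$ of root systems.

\subsection{}
Use $\varphi$ to identify $\Phi$ with $\Phi'$ and $X$ with $X'$, and set $u(z)=f(z)-z$ for $z\in\Omega$. By \eqref{shift} and Lemma \ref{lines}(i), the function $u$ is invariant under $p\bz\Phi$. Moreover $u(s_\alpha z)-u(z)\in\bq\alpha$ for all $\alpha$. Indeed, either $z$ and $s_\alpha z$ are on the same $\alpha$--line, or $s_\alpha z\in z+p\bz\alpha$.

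Fix $x\in\Omega$ and apply Lemma \ref{gkm} to $U(w)=u(wx)$. With $y=x+b$ we obtain
\begin{equation}\label{affine}
f(wx)=a+wy,\qquad w\in W_p .
\end{equation}

We check first that $a\in pX$. Given $\alpha\in\Phi$, Lemma \ref{lines}(ii) provides neighbors $wx$ and $s_{\alpha,n}wx$ on an $\alpha$--line. Their images are neighbors on an $\alpha$--line in $\Omega'$, so the midpoint of the images pairs with $\alpha^\vee$ to a multiple of $p$. By \eqref{affine} this pairing equals $\pr a\alpha+np$. Hence $\pr a\alpha\in p\bz$ for all $\alpha$, as required.

It remains to show that $x$ and $y$ lie in the same facet. For all $\alpha$ and $n$ we have
$$s_{\alpha,n}x-x=(np-\pr x\alpha)\alpha,\qquad f(s_{\alpha,n}x)-f(x)=(np-\pr y\alpha)\alpha .$$
If $\alpha\in\Phi(x)$, then $f$ preserves the order of the points on the $\alpha$--line, and so the two coefficients have the same sign for every $n$. If $\alpha\notin\Phi(x)$, choose $n$ with $np=\pr x\alpha$. Then $s_{\alpha,n}x=x$, and the second equation gives $\pr y\alpha=np$. Thus $x$ and $y$ lie in the same facet. Since $a\in pX$, so do $x+a$ and $y+a=f(x)\in\Omega'$. This proves Theorem \ref{thmB}.

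\end{document}
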